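\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\sN{\mathsf N}
\def\ii{\mathrm i}
\def\fd{\mathfrak d}
\def\db{\bar\partial}
\def\ve{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Instantaneous determining modes]
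{Instantaneous determining modes for the 2D Navier-Stokes equations -- the generic force case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a generic steady force, a point on the global attractor of the space periodic 2D Navier-Stokes equation is determined by finitely many of its Fourier coefficients at a single instant. Any set of more than $cG^{2/3}(1+\log G)^{1/3}$ modes will do, where $G\ge1$ is the Grashof number and $c$ is an absolute constant. This number is optimal up to the logarithm. The attractor is therefore a graph over the low modes. These modes satisfy a closed, finite-dimensional ordinary differential equation which has no spurious solutions on the image of the attractor. Genericity is in the sense of Baire, in $L^2$, in any Sobolev space above it, or in $C^\infty$, and nothing is assumed about the dynamics. The proof shows that a small, rapidly oscillating, time independent force can act on all trajectories as a prescribed linear change of coordinates.
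\end{abstract}
\maketitle

\section{Introduction}

The space periodic 2D Navier-Stokes equation (NSE), driven by a steady force $f$, has a compact global attractor $\cA_f$. Its dimension is at most of order $G^{2/3}(1+\log G)^{1/3}$, where $G$ is the Grashof number \cite{CFT}. One would like a comparable number of Fourier coefficients to serve as coordinates on $\cA_f$, and to obey an ordinary differential equation (ODE) of their own. An inertial manifold \cite{FST} would provide such coordinates, but none is known to exist for this problem.

The classical substitute is the theory of determining modes \cite{FP}. A trajectory on $\cA_f$ is identified by the \emph{entire time history} of $O(G)$ low modes \cite{JT}. On this basis Foias, Jolly, Kravchenko and Titi \cite{FJKT1,FJKT2} constructed \emph{determining forms}, which are ODEs that encode the attractor; see also \cite{FJLT}. Their phase spaces consist of whole trajectories and are infinite-dimensional. As is pointed out in \cite{FJKT1}, what an inertial manifold would add is that one instant suffices:
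\begin{equation}\label{inst}
\begin{aligned}
&\text{Two points of the global attractor that have the same}\\
&\text{first $N$ Fourier coefficients are equal.}
\end{aligned}
\end{equation}

The known results of this kind for the NSE choose the observables after the force is given. By Ma\~n\'e's theorem \cite{Mane,HK}, a generic linear map of large enough rank is one-to-one on $\cA_f$. For analytic forces, Friz and Robinson \cite{FR} proved the same for the velocities at almost every set of sufficiently many nodes, confirming a conjecture of Foias and Temam \cite{FT}. Kalantarov, Kostianko and Zelik \cite{KKZ} showed that the time series of one generic nonlinear functional is typically determining, which leads to a delay equation. With Fourier modes there is nothing to choose. Property \eqref{inst} holds, even with a Lipschitz inverse, for certain equations in one space dimension \cite{Ku1}; see also \cite{Rom}. The Lipschitz version can fail for abstract parabolic equations \cite{EKZ}. For the NSE, as far as we know, \eqref{inst} has remained open even for generic forces.

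In this paper we prove \eqref{inst} for a residual set of steady forces, as soon as $N>cG^{2/3}(1+\log G)^{1/3}$. The modes need not be the lowest ones, and the exponent $2/3$ cannot be reduced (Theorem \ref{MainThm} and Remark \ref{sharp}). We deduce a finite-dimensional determining form in the Fourier coefficients themselves (Corollary \ref{form}). No hypothesis is made on the dynamics, which can be chaotic \cite{Cad}. We do not prove \eqref{inst} for every force. Nor do we obtain a Lipschitz graph, so the existence of an inertial manifold is not decided here.

There are two difficulties. First, when the force is perturbed the attractor moves, in a way that cannot be followed without hyperbolicity. This obstacle to embedding theorems with a fixed observable is discussed in \cite{NV}, where periodic orbits of finite-dimensional flows are treated. Second, a steady force cannot be localized in time or in phase space. We overcome both by finding perturbations of the force whose effect is, up to a much smaller error, a \emph{change of coordinates} $u\mapsto u+\tau\,\Xi u$, with $\Xi$ taken from a rich family of linear operators. Such a perturbation hardly alters the dynamics, but it turns the attractor relative to the Fourier modes. A counting argument in the manner of \cite{SYC,HK} then applies.

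The change of coordinates is produced by the Reynolds stresses of a hierarchy of small oscillations. That small scale forcing generates stresses which depend on the large scale flow is familiar from multiscale analysis \cite{FSS}. Generating new directions by repeated quadratic interactions is the idea behind the control theory of Agrachev and Sarychev \cite{AS}, where the forces depend on time. The new point is that \emph{steady} forces generate, modulo linearized changes of variables, every stress that is a polynomial in the velocity and its spatial derivatives.

Section \ref{Setting} collects the facts about the NSE that we use. Section \ref{Results} states the results and derives the main theorem from a covering estimate and a realization theorem. These two are proved in sections \ref{CoverProof} and \ref{RealProof}.

\section{Functional setting and the Navier-Stokes equations}\label{Setting}

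We rescale so that the viscosity is $1$ and the domain is $\bT^2=(\bR/2\pi\bZ)^2$. Let $H$ and $V$ be the spaces of divergence free, mean zero vector fields in $L^2$ and $H^1$, with norms $|\cdot|$ and $\|\cdot\|=|\nabla\cdot|$. With $A$ the Stokes operator and $B(u,v)$ the Leray projection of $(u\cdot\nabla)v$, the NSE reads
\begin{equation}\label{NSE}
\frac{du}{dt}+Au+B(u,u)=f,\qquad f\in H .
\end{equation}
Its solution operator is denoted by $S_f(t)$. In these units $G=|f|$, and we put
$$
\sN(G)=(1+G)^{2/3}\big(1+\log(1+G)\big)^{1/3}.
$$

Write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, $\omega=\curl u=\Delta\psi$ and $F=\curl f$. Then \eqref{NSE} becomes
\begin{equation}\label{stream}
\cN(\psi):=(\partial_t-\Delta)\Delta\psi+\nabla^\perp\psi\cdot\nabla\Delta\psi=F .
\end{equation}
The linearization of $\cN$ at $\psi$ is denoted by $\cL_\psi$. Stream functions that differ by a function of $t$ are identified. A \emph{complete solution with forcing $F$} is the stream function of a trajectory in $\cA_f$. Finally, $\|\cdot\|_k$ is the supremum of all derivatives in $(t,x)$ of order at most $k$. The supremum is over $t\in\bR$ unless an interval is indicated.

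We use the following standard facts; see \cite{BV,CF,T}.

\smallskip
\noindent\textbf{(A1)} The set $\cA_f$ is compact in $V$, lies in the ball $\|u\|\le G$, and depends upper semicontinuously in $V$ on $f\in H$. Its trajectories extend holomorphically to a fixed strip about the real time axis, and are uniformly bounded there in $V$. On $\cA_f$ the maps $S_f(t)$ are one-to-one, and are Lipschitz in $H$ uniformly for bounded $t\ge0$.

\smallskip
\noindent\textbf{(A2)} The map $(u_0,f)\mapsto S_f(T)u_0$ is $C^1$ from $V\times H$ to $V$. If $v$ solves \eqref{NSE} with right-hand side $f+r(t)$, then $\|v(T)-S_f(T)v(0)\|\le C_T\sup_t|r(t)|$, uniformly for bounded $\|v(0)\|$, $|f|$ and $\sup_t|r(t)|$.

\smallskip
\noindent\textbf{(A3)} For every $k$ there is $k^*\ge k$ such that the following hold. The constants depend only on $k$ and on bounds for $\|F\|_{k^*}$ and $\|F_1\|_{k^*}$.
\begin{itemize}
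\item[(a)] Complete solutions with forcing $F$ satisfy $\|\psi\|_k\le C$.
\item[(b)] Let $\psi$ be a complete solution with forcing $F+F_1$, and let $\psi_0$ solve \eqref{stream} with $\psi_0(t_0)=\psi(t_0)$. On $[t_0,t_0+5]$ we have $\|\psi-\psi_0-\theta\|_k\le C\|F_1\|_{k^*}^2$, where $\cL_{\psi_0}\theta=F_1$ and $\theta(t_0)=0$. Moreover, if $\cL_{\psi_0}\theta=F_2(t,x)$ on a subinterval, with zero initial data, then $\|\theta\|_k\le C\|F_2\|_{k^*}$ there.
\item[(c)] Solutions of \eqref{stream} whose velocities at time $t_0$ are bounded in $V$ are bounded in $\|\cdot\|_k$ on $[t_0+1,t_0+5]$. The difference of two such solutions, or a solution of the homogeneous equation linearized about one of them, is bounded there by $C$ times the $V$-norm of its velocity at time $t_0$.
\end{itemize}

\noindent\textbf{(A4)} Let $\vol_j$ denote the product of the $j$ largest singular values of an operator on $V$. The trace estimate of Constantin, Foias and Temam \cite{CFT} (see also \cite{DG} and \cite[Ch.~VI]{T}) gives absolute constants $c_1,c_2>0$ such that, for all $j\ge1$,
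\begin{equation}\label{trace}
\limsup_{T\to\infty}\frac1T\log\sup_{u\in\cA_f}\vol_j\big(DS_f(T)(u)\big)\le -c_1j^2+c_2\,\sN(G)^2 .
\end{equation}

We also need an estimate of Kukavica \cite{Ku2}, whose proof is short in the smooth case.

\begin{lemma}\label{quotient}
Suppose that the $C^1$ norms of the fields in $\cA_f$ are at most $M$. If $w\neq0$ is a difference of two points of $\cA_f$, then $\|w\|^2\le C|w|^2\log(C/|w|)$, with $C=C(M)$.
\end{lemma}
\begin{proof}
Extend $w$ to a difference of two trajectories. Then $w'+Aw=h$ with $|h|\le C\|w\|$. The quotient $\lambda=\|w\|^2/|w|^2$ satisfies $\lambda'\le|h|^2/(2|w|^2)\le C\lambda$, so $\lambda\ge e^{-C}\lambda(0)$ on $[-1,0]$. Also $(\log|w|^2)'\le-\lambda+C$. Integrating over $[-1,0]$ gives $\log|w(0)|^2\le C-e^{-C}\lambda(0)$.
\end{proof}

\section{Determining form and statements of main results}\label{Results}

\subsection{Observation operators}
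An \emph{observation operator of rank $N$} is a map
$$
Ju=\big((u,\phi_1),\dots,(u,\phi_N)\big)\in\bR^N,
$$
where $\phi_1,\dots,\phi_N\in H$ are real analytic and linearly independent. The main example is any set of $N$ real Fourier modes, that is, of fields $\nabla^\perp\cos(m\cdot x)$ and $\nabla^\perp\sin(m\cdot x)$. In particular this includes the projection $P_N$ onto the first $N$ eigenfunctions of $A$.

Let $\partial=\partial_1-\ii\partial_2$ and $\db=\partial_1+\ii\partial_2$, so that $\Delta=\partial\db$. For a smooth function $\alpha:\bT^2\to\bC$ we define
\begin{equation}\label{Xi}
\Xi_\alpha u=\nabla^\perp\re\,\partial(\alpha\curl u),\qquad\text{so that}\qquad
(\Xi_\alpha u,\phi)=\re\int\alpha\,\curl u\;\partial\curl\phi\,dx .
\end{equation}
These operators can move any nonzero field in all of the observed directions.

\begin{lemma}\label{random}
Given $J$ and $k$, there is $C$ with the following property. For each $\lambda\ge2$ there is a probability measure $\mathbb P$ on trigonometric polynomials $\alpha$ with $\|\alpha\|_k\le1$ such that
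$$
\mathbb P\{|z+J\Xi_\alpha w|\le s\}\le\lambda^C(s/|w|)^N
$$
for all $z\in\bR^N$, all $s>0$, and all $w\ne0$ with $\|w\|\le\lambda|w|$.
\end{lemma}
\begin{proof}
For a unit vector $c\in\bR^N$ let $\pi_c=\partial\curl\sum c_j\phi_j$. These functions are analytic and not identically zero, and they form a compact family. Their orders of vanishing are therefore uniformly bounded. Van der Corput's sublevel set lemma (see \cite{CCW}) gives $\operatorname{meas}\{|\pi_c|\le s\}\le Cs^{a}$ for $0<s\le1$, with $a>0$ independent of $c$.

Let $w=\nabla^\perp\psi$, where $\psi$ has mean zero, and let $\omega=\curl w$. For $0<\ve<1$ the function $\varsigma=\psi\,\overline{\pi_c}/(|\pi_c|^2+\ve^2)$ has $H^1$ norm at most $C\ve^{-2}|w|$. Since $\int\omega\psi=-|w|^2$,
$$
\Big|\int\omega\pi_c\,\varsigma\,dx+|w|^2\Big|\le\|\omega\|_{L^2}\|\psi\|_{L^4}\Big\|\frac{\ve^2}{|\pi_c|^2+\ve^2}\Big\|_{L^4}\le C\lambda\ve^{a'}|w|^2
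$$
for some $a'>0$. Taking $\ve=\lambda^{-C}$ we obtain $\|\omega\pi_c\|_{H^{-1}}\ge\lambda^{-C}|w|$, with a larger $C$. On the other hand $\|\omega\pi_c\|_{L^2}\le C\lambda|w|$. Hence $\omega\pi_c$ has a Fourier coefficient of modulus at least $\lambda^{-C}|w|$ at some wave number not exceeding $\lambda^C$.

Let $\Lambda$ be the real Euclidean space of complex trigonometric polynomials of degree at most $\lambda^C$. By \eqref{Xi}, all $N$ singular values of the map $\Lambda\ni\alpha\mapsto J\Xi_\alpha w$ are at least $\lambda^{-C}|w|$. Take for $\mathbb P$ the uniform measure on a ball in $\Lambda$ of radius $\lambda^{-C'}$, with $C'$ so large that $\|\alpha\|_k\le1$ on this ball. The dimension of $\Lambda$ is bounded by a power of $\lambda$, and hence so are the densities of the $N$-dimensional marginals of $\mathbb P$. The estimate follows.
\end{proof}

\subsection{Determining form}
The main theorem has two ingredients. The first says that the dimension estimate for the attractor also controls all approximate trajectories.

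\begin{proposition}\label{cover}
Let $f\in H$. There are a number $d\le c_3\sN(G)$, with $c_3$ absolute, a neighborhood $U$ of $\cA_f$ in $V$, and constants $C,\ve_0>0$ such that the following holds for $|f'-f|\le\ve_0$ and $0<\ve\le1$. The values $v(0)$ of all smooth curves $v:\bR\to U$ with
$$
\sup_t\Big|\frac{dv}{dt}+Av+B(v,v)-f'\Big|\le\ve
$$
can be covered by $C\ve^{-d}$ balls in $V$ of radius $C\ve$.
\end{proposition}

The second is the heart of the paper. It realizes the change of coordinates $I+\tau\Xi_\alpha$ by a steady force.

\begin{theorem}\label{realize}
There is an absolute integer $\gamma\ge1$ with the following property. Let $f\in H$ be smooth, let $J$ be an observation operator, and let $k\ge0$. Then there are $k'$ and $C$ such that, for all large $\kappa$ and with $\tau=\kappa^{-\gamma}$, one can find a smooth force $f_\kappa$ and, for each smooth $\alpha$ with $\|\alpha\|_{k'}\le1$, a smooth force $f_{\kappa,\alpha}$, for which:

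(i)\quad $\|f_\kappa-f\|_k+\|f_{\kappa,\alpha}-f\|_k\le C/\kappa$.

(ii)\quad To every trajectory $u$ in $\cA_{f_{\kappa,\alpha}}$ there corresponds a smooth curve $\tilde u$ in $V$ such that, at all times,
\begin{align}
\|\tilde u-u\|&\le C/\kappa,\label{r1}\\
\Big|\frac{d\tilde u}{dt}+A\tilde u+B(\tilde u,\tilde u)-f_\kappa\Big|&\le C\tau/\kappa,\label{r2}\\
|Ju-J\tilde u-\tau J\Xi_\alpha u|&\le C\tau/\kappa.\label{r3}
\end{align}
\end{theorem}

It is essential that $f_\kappa$ does not depend on $\alpha$, and that $\gamma$ does not depend on $f$, $J$ or $k$. Proposition \ref{cover} is proved in section \ref{CoverProof}, and Theorem \ref{realize} in section \ref{RealProof}. We can now prove our main result.

\begin{theorem}\label{MainThm}
There are an absolute constant $c_*$ and an absolute integer $\beta\ge1$ with the following property. Let $\mathcal X$ be one of the spaces $D(A^{s/2})$, $s\ge0$, or $H\cap C^\infty$. Let $J$ be an observation operator of rank $N$. Then the open set $\mathcal U=\{f\in\mathcal X: c_*\sN(G)<N\}$ contains a dense $G_\delta$ subset of forces $f$ for which:

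(i)\quad $J$ is one-to-one on $\cA_f$.

(ii)\quad There are arbitrarily small $\delta>0$ such that
\begin{equation}\label{sep}
|Ju-Jv|>\delta^\beta\qquad\text{whenever } u,v\in\cA_f\text{ and }|u-v|\ge\delta .
\end{equation}
In particular, there is a residual subset of $\mathcal X$ on which (i) and (ii) hold simultaneously for every finite set of more than $c_*\sN(G)$ Fourier modes.
\end{theorem}

\begin{proof}
Put $\beta=2\gamma+2$ and $c_*=4(\gamma+1)c_3$. Let $\mathcal O_n$ be the set of $f\in\mathcal U$ for which \eqref{sep} holds with some $\delta<1/n$. By compactness and upper semicontinuity of the attractors, $\mathcal O_n$ is open. Forces in $\bigcap_n\mathcal O_n$ satisfy (ii), and hence (i). The last assertion follows because there are only countably many finite sets of modes. It remains to show that $\mathcal O_n$ is dense in $\mathcal U$.

Let $f\in\mathcal U$ be smooth, and apply Theorem \ref{realize} with an arbitrary $k\ge\max\{s,2^*+1\}$, where $2^*$ is as in (A3) and $s=0$ if $\mathcal X=H\cap C^\infty$. By part (i) of that theorem, it suffices to find, for every large $\kappa$, an $\alpha$ such that $f_{\kappa,\alpha}$ satisfies \eqref{sep} with $\delta=\kappa^{-1/2}$. Note that $\delta^\beta=\tau/\kappa$.

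Let $U$ and $d$ be given by Proposition \ref{cover}. For large $\kappa$, all the curves $\tilde u$ lie in $U$, by (A1) and \eqref{r1}. By \eqref{r2}, there is a set $\mathcal Y\subset V$ of at most $C\kappa^{(\gamma+1)d}$ points such that every $\tilde u(0)$ is within $C\tau/\kappa$ of $\mathcal Y$. This set does not depend on $\alpha$.

Suppose that \eqref{sep} fails for $f_{\kappa,\alpha}$ at a pair $u,v$. Consider the trajectories through $u$ and $v$, and let $w\in\mathcal Y-\mathcal Y$ be within $C\tau/\kappa$ of $\tilde u(0)-\tilde v(0)$. By \eqref{r1}, $\|w-(u-v)\|\le C/\kappa$. Since $|u-v|\ge\kappa^{-1/2}$, Lemma \ref{quotient} shows that, for large $\kappa$,
\begin{equation}\label{wsize}
|w|\ge\tfrac12\kappa^{-1/2},\qquad\|w\|\le(\log\kappa)|w| .
\end{equation}
Moreover, \eqref{r3} and $|Ju-Jv|\le\tau/\kappa$ give
\begin{equation}\label{bad}
|\tau^{-1}Jw+J\Xi_\alpha w|\le C/\kappa .
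\end{equation}

Now choose $\alpha$ at random, according to Lemma \ref{random} with $\lambda=\log\kappa$ and with $k'$ in place of $k$. For each $w$ that satisfies \eqref{wsize}, the probability of \eqref{bad} is at most $C(\log\kappa)^C\kappa^{-N/2}$. The probability that \eqref{wsize} and \eqref{bad} hold for some $w\in\mathcal Y-\mathcal Y$ is thus at most
$$
C(\log\kappa)^C\kappa^{2(\gamma+1)d-N/2}.
$$
This tends to zero, because $N>c_*\sN(G)\ge4(\gamma+1)d$. Hence a suitable $\alpha$ exists.
\end{proof}

For $u\in\cA_f$, let $J_ju$ be the $j$-th derivative of $t\mapsto JS_f(t)u$ at $t=0$. By (A1), $J_j$ is continuous on $\cA_f$. Put $\ell=2\beta+1$, an absolute constant, and $\mathbf J=(J_0,\dots,J_{\ell-1})$.

\begin{corollary}\label{form}
Let $f$ and $J$ satisfy (i) and (ii) of Theorem \ref{MainThm}.

(i)\quad There is a continuous map $W:\bR^N\to V$ with $u=W(Ju)$ for all $u\in\cA_f$. In particular, if $J=P_N$, the attractor lies on a continuous graph over the low modes, and along its trajectories $y=P_Nu$ solves
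\begin{equation}\label{inertial}
\frac{dy}{dt}+Ay+P_NB\big(W(y),W(y)\big)=P_Nf .
\end{equation}

(ii)\quad There is a continuous map $\mathcal F:\bR^N\to\bR^N$ such that the solutions of
\begin{equation}\label{detform}
\frac{d^\ell y}{dt^\ell}=\mathcal F(y)
\end{equation}
for which $(y,y',\dots,y^{(\ell-1)})$ stays in the compact set $\mathbf J\cA_f\subset\bR^{\ell N}$ are exactly the functions $Ju(t)$, with $u$ a trajectory in $\cA_f$. Thus \eqref{detform} has one and only one solution in $\mathbf J\cA_f$ through each point of that set, and $\mathbf J$ conjugates the dynamics on $\cA_f$ to the resulting flow.
\end{corollary}
\begin{proof}
The inverse of $J|_{\cA_f}$ is continuous by compactness, and it extends continuously to $\bR^N$. This proves (i).

For (ii), let $\mathcal F$ be a continuous extension of $J_\ell\circ W$ from $J\cA_f$. Then $Ju(t)$ solves \eqref{detform} for every trajectory $u$ in $\cA_f$. Conversely, let $y$ be a solution that stays in $\mathbf J\cA_f$, and put $u(t)=W(y(t))\in\cA_f$. As functions of $h\ge0$, $y(t+h)$ and $JS_f(h)u(t)$ have the same Taylor polynomial of degree $\ell-1$, and bounded derivatives of order $\ell$. They therefore differ by at most $Ch^\ell$.

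Take a small $\delta$ as in \eqref{sep}, and $h=\delta^{1/2}$. Then $Ch^\ell\le\delta^\beta$, so $|u(t+h)-S_f(h)u(t)|<h^2$ for all $t$. Summing these errors with the Lipschitz bound in (A1), and letting $\delta\to0$, we get $u(t+t')=S_f(t')u(t)$ for all $t'\ge0$. Hence $u$ is a trajectory. Uniqueness backward in time follows from (A1).
\end{proof}

We make no uniqueness claim for the first order equation \eqref{inertial}, nor for solutions of \eqref{detform} that leave $\mathbf J\cA_f$.

\begin{remark}\label{sharp}
The exponent $2/3$ in Theorem \ref{MainThm} is optimal. Liu \cite{Liu} found smooth forces, with arbitrarily large $G$, that have a steady state $u^*$ with at least $cG^{2/3}$ unstable eigenvalues. For $a\ne1$ close to $1$, the field $au^*$ is a steady state for a nearby force and has at least as many unstable eigenvalues. By analytic Fredholm theory it is nondegenerate, so it persists for an open set of forces. For all of these, $\cA_f$ contains a manifold of dimension at least $cG^{2/3}$. By invariance of domain, no continuous map into $\bR^N$ with $N<cG^{2/3}$ is one-to-one on $\cA_f$.
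\end{remark}

\section{Proof of Proposition \ref{cover}}\label{CoverProof}

We follow the covering argument that underlies the dimension estimates in \cite{CFT,T} and the exponential attractors of \cite{EFNT}.

Let $n$ be the least integer with $c_1n^2\ge2(c_2\sN(G)^2+1)$, and put $d=3n$. For large $T$ set $a=e^{-c_1nT/2}$. By \eqref{trace}, for all $u\in\cA_f$ the operator $DS_f(T)(u)$ satisfies $\vol_n\le a^n$, and $\vol_j\le a^{-n}$ for $j\le n$. Its singular values $s_1\ge s_2\ge\cdots$ therefore obey $s_n\le a$. Hence the image of the unit ball is covered by
$$
\prod_{j<n}\lceil s_j/a\rceil\le2^na^{-2n}
$$
balls of radius $\sqrt n\,a$. Put $\varrho=4\sqrt n\,a$, and fix $T$ so large that $\varrho<1$ and $2^na^{-2n}\le\varrho^{-d}$.

By (A2) and compactness, there are $R_0,\ve_0>0$ such that
$$
\|DS_{f'}(T)(v)-DS_f(T)(u)\|\le\varrho/4
$$
whenever $u\in\cA_f$, $\|v-u\|\le5R_0$ and $|f'-f|\le\ve_0$. Let $U$ be the $R_0$-neighborhood of $\cA_f$. If a ball of radius $R\le2R_0$ meets $U$, then its image under $S_{f'}(T)$ is covered by $\varrho^{-d}$ balls of radius $\varrho R/2$.

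Let $\mathcal Z\subset U$ be the set of values $v(0)$ in the proposition, and let $n(R)$ be the least number of balls of radius $R$ that cover it. Since $v(-T)\in\mathcal Z$, (A2) shows that every point of $\mathcal Z$ is within $C_T\ve$ of $S_{f'}(T)\mathcal Z$. Therefore
$$
n(\varrho R)\le\varrho^{-d}n(R)\qquad\text{for}\quad 2C_T\ve/\varrho\le R\le2R_0 .
$$
As $\cA_f$ is compact, $n(2R_0)$ is bounded independently of $f'$ and $\ve$. Iterating from $R=2R_0$ proves the proposition. \qed

\section{Proof of Theorem \ref{realize}}\label{RealProof}

We first describe, by formal series, how the response to a perturbation changes when a weak plane wave is added to the force. We then show that repeating this operation generates all local stresses. Next we justify the formal series, with errors under control. The theorem follows by applying this to one particular stress.

\subsection{Densities and formal expansions}\label{formal}
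Put
$$
\varphi=\psi/(2\ii),\qquad a=\partial\varphi,\qquad b=\db\varphi .
$$
From the identity $4\ii\,\nabla^\perp\psi\cdot\nabla\Delta\psi=\db^2\big((\partial\psi)^2\big)-\partial^2\big((\db\psi)^2\big)$ we obtain
\begin{equation}\label{L}
\begin{aligned}
\cL\theta&=(\partial_t-\partial\db)\partial\db\theta-\partial^2(b\,\db\theta)+\db^2(a\,\partial\theta),\\
\cL^t\zeta&=(-\partial_t-\partial\db)\partial\db\zeta+\db(b\,\partial^2\zeta)-\partial(a\,\db^2\zeta).
\end{aligned}
\end{equation}
Here and below, a superscript $t$ denotes the formal transpose in $(t,x)$, without complex conjugation.

Let $\cR$ be the ring of complex polynomials in the symbols $\partial^i\db^j\partial_t^l\varphi$ with $i+j\ge1$. We call $P\in\cR$ \emph{spatial} if it contains no time derivatives. A \emph{density} is a finite sum
$$
D=\sum P_{ijl}\,\partial^i\db^j\partial_t^l\zeta,\qquad P_{ijl}\in\cR .
$$
Substituting a function $\psi$ turns $D$ into a differential operator $D_\psi$ acting on $\zeta$. For a function $\alpha(x)$, we regard $D^t_\psi\alpha$ as a state dependent forcing term in \eqref{stream}. We abbreviate
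$$
\sigma=\partial^2\zeta,\qquad\rho=\db^2\zeta .
$$
The densities $P\sigma$ and $P\rho$ correspond to stresses.

For $m\in\bZ^2\setminus\{0\}$ let $\xi=\ii(m_1-\ii m_2)$ and $\eta=\ii(m_1+\ii m_2)$, so that $|\xi|=|\eta|=|m|$ and $\xi\eta=-|m|^2$. Conjugation by $e^{\ii m\cdot x}$ replaces $\partial$ and $\db$ by
$$
X=\xi+\partial,\qquad Y=\eta+\db .
$$
It turns $\cL$ and $\cL^t$ into
\begin{align*}
\cL_m&=(\partial_t-XY)XY-X^2bY+Y^2aX,\\
(\cL^t)_m&=(-\partial_t-XY)XY+YbX^2-XaY^2 .
\end{align*}
Regard $\xi$ and $\eta$ as independent variables. Each of these operators has the form $-\xi^2\eta^2(1-\cT)$, where $\cT$ is a polynomial in $\xi^{-1},\eta^{-1}$ without constant term, whose coefficients are differential operators. Each can thus be inverted by a formal Neumann series. Define $\Phi$ and $Z$ by
\begin{equation}\label{PhiZ}
\cL_m\Phi=-\xi^2\eta^2,\qquad(\cL^t)_mZ=X(\rho X\Phi)-Y(\sigma Y\Phi).
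\end{equation}
Both are power series in $\xi^{-1}$ and $\eta^{-1}$. They contain no positive power of either variable, and
\begin{equation}\label{leading}
\Phi=1+\cdots,\qquad Z=\xi^{-2}\sigma-\eta^{-2}\rho+\cdots,
\end{equation}
where the dots stand for terms of lower total degree. Up to normalization, $e^{\ii m\cdot x}\Phi$ is the response of $\varphi$ to a plane wave force. The series $e^{\ii m\cdot x}Z$ is the accompanying change in a solution of $\cL^t\zeta=0$.

Let $\fd$ be the derivation determined by
$$
\fd(\partial^i\db^j\partial_t^l\varphi)=X^iY^j\partial_t^l\Phi,\qquad
\fd(\partial^i\db^j\partial_t^l\zeta)=X^iY^j\partial_t^lZ .
$$
For a density $D$ we then have $\fd D=\sum\xi^i\eta^jD_{ij}$, where the $D_{ij}$ are densities and $i,j$ are bounded above. Let a dot denote the variation in the direction $\dot\varphi=e^{\ii m\cdot x}\Phi$. The second equation in \eqref{PhiZ} says that $e^{\ii m\cdot x}Z=-(\cL^t)^{-1}\dot\cL^t\zeta$. Transposing, we get the identity of formal series
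\begin{equation}\label{transpose}
(\fd D)^t\alpha=\big(\dot D^t-\dot\cL\,\cL^{-1}D^t\big)(e^{-\ii m\cdot x}\alpha).
\end{equation}

\subsection{Generation of all stresses}
Let $\cI$ be the smallest complex vector space of densities that contains $\zeta$ and, together with any $D$, contains $\partial D$, $\db D$ and all the coefficients of $\fd D$.

\begin{lemma}\label{algebra}
If $P\in\cR$ is spatial, then $P\,\partial^i\db^j\sigma$ and $P\,\partial^i\db^j\rho$ belong to $\cI$ for all $i,j\ge0$.
\end{lemma}
\begin{proof}
The substitution $\partial\leftrightarrow\db$, $\xi\leftrightarrow\eta$, $\varphi\to-\varphi$ preserves $\cL_m$, $(\cL^t)_m$ and $\Phi$, and it changes the signs of $Z$ and $\fd$. It therefore preserves $\cI$, and it interchanges $\sigma$ and $\rho$. By this symmetry and the Leibniz rule, it suffices to show that $P\sigma\in\cI$.

In this proof a prime denotes $\db$. Let $\Phi^0$ and $Z^0$ be the coefficients of $\xi^0$ in $\Phi$ and $Z$. Comparing the coefficients of $\xi^2$ in \eqref{PhiZ} gives
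$$
(Y+b)Y\Phi^0=\eta^2,\qquad Y(Y-b)Z^0=-\rho\,\Phi^0 .
$$
Solving term by term, we find
\begin{align}
Y\Phi^0&=\eta-b+(b'+b^2)\eta^{-1}+\cdots,\label{e1}\\
\Phi^0&=1-b\,\eta^{-1}+(2b'+b^2)\eta^{-2}+\cdots,\notag\\
-Z^0&=\rho\,\eta^{-2}-2\rho'\eta^{-3}+\big(3\rho''-b\rho'+(3b'+b^2)\rho\big)\eta^{-4}+\cdots.\label{e2}
\end{align}
Let $\Phi_{ij}$ be the coefficient of $\xi^{-i}\eta^{-j}$ in $\Phi$. Since $\Phi^0=1-Y^{-2}(bY\Phi^0)$, the part of $\Phi^0$ that is linear in $b$ is $-\eta Y^{-2}b$. Hence, for $j\ge1$,
\begin{equation}\label{triangular}
\Phi_{0j}=(-1)^jj\,\db^j\varphi+\text{a polynomial in }\db\varphi,\dots,\db^{j-1}\varphi .
\end{equation}
By symmetry, the $\Phi_{j0}$ generate the ring $\cH=\bC[\partial\varphi,\partial^2\varphi,\dots]$.

\smallskip
\noindent\emph{Step 1: $b\sigma\in\cI$.}
Clearly $\sigma,\rho''\in\cI$. Since $\fd\zeta=Z$, \eqref{e2} shows that $D=-b\rho'+(3b'+b^2)\rho\in\cI$. The only term of $\fd D$ that contains $\eta^3$ is $-bY^3Z$. By \eqref{leading}, the coefficient of $\xi^{-2}\eta^3$ in $\fd D$ is $-b\sigma$.

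\smallskip
\noindent\emph{Step 2: $b^n\sigma\in\cI$ for all $n$.}
Suppose that $b^n\sigma\in\cI$ for some $n\ge1$. The coefficient of $\xi^2$ in
$$
\fd(b^n\sigma)=b^nX^2Z+nb^{n-1}\sigma\,Y\Phi
$$
is $b^nZ^0$. By \eqref{e2}, $b^n\rho$ and $b^n\rho'$ belong to $\cI$. Since $(b^n\rho)'\in\cI$, so does $b^{n-1}b'\rho$. Next consider
$$
\fd(b^n\rho)=b^nY^2Z+nb^{n-1}\rho\,Y\Phi .
$$
By \eqref{e2}, $Y^2Z^0$ has no term in $\eta^{-1}$. So by \eqref{e1} the coefficient of $\xi^0\eta^{-1}$ is $nb^{n-1}(b'+b^2)\rho$. It follows that $b^{n+1}\rho\in\cI$. Finally, the coefficient of $\xi^{-2}\eta^2$ in $\fd(b^{n+1}\rho)$ is $b^{n+1}\sigma$.

\smallskip
\noindent\emph{Step 3: $Q\sigma\in\cI$ for all $Q\in\cH$.}
Consider the vector space of those $Q\in\cH$ for which $b^nQ\sigma\in\cI$ for every $n\ge0$. It contains $1$. For $Q\in\cH$, the series $\fd(Q\sigma)$ contains no positive power of $\eta$. Hence the coefficient of $\xi^{-j}\eta$ in $\fd(b^{n+1}Q\sigma)$ is $(n+1)b^nQ\,\Phi_{j0}\,\sigma$. The space is thus closed under multiplication by every $\Phi_{j0}$, so it equals $\cH$.

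\smallskip
\noindent\emph{Step 4: conclusion.}
Let $\mathcal P$ be the vector space of those $P\in\cR$ for which $PQ\sigma\in\cI$ for every $Q\in\cH$. It contains $\cH$. Let $P\in\mathcal P$ and $Q\in\cH$. For every $n\ge1$, the coefficients of
$$
\fd(PQ\sigma\,\partial^n\varphi)=\fd(PQ\sigma)\,\partial^n\varphi+PQ\sigma\,X^n\Phi
$$
belong to $\cI$. The powers of $\xi$ in the first term are bounded above independently of $n$. So for fixed $i,j$ and all large $n$, the coefficient of $\xi^{n-i}\eta^{-j}$ is
$$
PQ\sigma\sum_{l=0}^i\binom nl\partial^l\Phi_{i-l,j}.
$$
This is a polynomial in $n$ whose values lie in $\cI$ for all large $n$. Its coefficient of $n^i$, namely $PQ\sigma\,\partial^i\Phi_{0j}/i!$, therefore lies in $\cI$. Thus $\mathcal P$ is closed under multiplication by each $\partial^i\Phi_{0j}$. By \eqref{triangular} and induction on $j$, these elements together with $\cH$ generate all spatial polynomials.
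\end{proof}

\subsection{Realization by steady forces}
We now give the preceding calculus an analytic meaning. All forcings are smooth, real, mean zero functions of $x$.

\begin{definition}\label{def}
A finite-dimensional space $E$ of densities is \emph{realizable with exponent} $p\ge1$ if for every $k$ there are $k_2\ge k_1\ge k$ such that the following holds for each $\kappa\ge1$. There is a forcing $\chi$ and, for each $D\in E$ and each smooth $\alpha:\bT^2\to\bC$, a smooth function $g:\bT^2\to\bC$, with
$$
\|\chi\|_k\lesssim\kappa^{-1},\qquad\|g\|_{k_1}\lesssim\kappa^p\|\alpha\|_{k_2}.
$$
Moreover, whenever $\psi$ is a complete solution with forcing $F+\chi+F_1$, where $\|F_1\|_{k_1}\le\kappa^{-p}$, there are smooth functions $\theta$ and $r$ of $(t,x)$ such that
\begin{gather}
\cL_\psi\theta=g-D^t_\psi\alpha+r,\qquad\|\theta\|_k\lesssim\kappa^p\|\alpha\|_{k_2},\qquad\|r\|_k\lesssim\kappa^{-1}\|\alpha\|_{k_2},\label{real1}\\
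\sup_t\Big|\int\theta\,\phi\,dx\Big|\lesssim\kappa^{-1}\|\alpha\|_{k_2}\|\phi\|_{k_2}\qquad\text{for all }\phi\in C^\infty(\bT^2).\label{real2}
\end{gather}
The implied constants depend only on $E$, $D$, $k$ and an upper bound for $\|F\|_{k_2}$. The functions $\chi$ and $g$ do not depend on $F$, $F_1$ or $\psi$.
\end{definition}

In words: once the background oscillation $\chi$ is present, the steady force $g$ acts on every trajectory like the state dependent force $D^t_\psi\alpha$, up to a corrector $\theta$ that smooth observables hardly see.

The space $\bC\zeta$ is realizable with exponent $1$: take $\chi=\theta=r=0$ and $g=\alpha$. The next lemma therefore shows that \emph{every element of $\cI$ lies in a realizable space}.

\begin{lemma}\label{induction}
Let $E'$ be realizable with exponent $p'$. Let $E$ be spanned by $E'$, $\partial E'$, $\db E'$ and finitely many coefficients of series $\fd D$ with $D\in E'$. Then $E$ is realizable with exponent $p=4p'+3$.
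\end{lemma}

\begin{proof}
\emph{Step 1: choice of parameters.}
Fix $k$. Let $k_0$ be the sum of $k+4$, the highest order of a derivative of $\zeta$ in $E$, and the highest order of a derivative of $\varphi$ in $E$. Apply the hypothesis on $E'$ with $k_0^*$ in place of $k$, where $k_0^*$ is as in (A3). This gives integers $k_2'\ge k_1'\ge k_0^*$. We take $k_1=k_1'$.

The letter $q$ will denote various exponents that depend only on $E$ and $k$. Let $R$ be an integer larger than all of them, and put
$$
K=\lceil\kappa^{1/R}\rceil,\qquad\ve=\kappa^{-2}.
$$
Thus $K^q\lesssim\kappa$ and $K^{-2R}\le\ve$. Constants may depend on $R$, but the exponents $q$ do not.

We call a function of $(t,x)$ \emph{regular} if each of its norms $\|\cdot\|_j$ is bounded, independently of $\kappa$, in terms of finitely many norms of $F$ and $\alpha$. Only finitely many such bounds will be used. The integer $k_2$ is chosen last, large enough to control them. By homogeneity we may assume that $\|\alpha\|_{k_2}=1$.

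Let $\mathcal S$ be the finite set of pairs $(i,j)$ with $i+j>-2R$ for which $\xi^i\eta^j$ occurs in $\fd D$ for some $D\in E'$. For $R$ large, it contains the indices of all the nonzero coefficients used to span $E$. Distinct Laurent monomials in $\xi(n),\eta(n)$ are linearly independent as functions of $n\in\{1,2,\dots\}^2$. So there are finitely many distinct points $n_l$ in this quadrant such that every $(i_0,j_0)\in\mathcal S$ admits weights $w_l\in\bC$ with
\begin{equation}\label{weights}
\sum_lw_l\,\xi(n_l)^i\eta(n_l)^j=\begin{cases}1,&(i,j)=(i_0,j_0),\\0,&(i,j)\in\mathcal S\setminus\{(i_0,j_0)\}.\end{cases}
\end{equation}
Put $m_l=Kn_l$ and
$$
\chi=\chi_0+\chi',\qquad\chi_0=2\ve\sum_l\cos(m_l\cdot x),
$$
where $\chi'$ is the forcing provided by $E'$ for the parameter $\kappa^4$.

Let $\psi$ be a complete solution with forcing $F+\chi+F_1$, where $\|F_1\|_{k_1}\le\kappa^{-p}$. We have
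\begin{equation}\label{sizes}
\|\chi_0\|_{k_2'}\lesssim\ve K^q\lesssim\kappa^{-1},\qquad\|\chi'+F_1\|_{k_0^*}\lesssim\ve^2,\qquad\|F_1\|_{k_1'}\le(\kappa^4)^{-p'} .
\end{equation}
Hence $\|\chi\|_k\lesssim\kappa^{-1}$, and the hypothesis on $E'$ applies to $\psi$, with $F+\chi_0$ in place of $F$ and $\kappa^4$ in place of $\kappa$. This takes care of $E'$. It also takes care of $\partial E'$ and $\db E'$, since $(\partial D)^t\alpha=-D^t\partial\alpha$, and likewise for $\db$. By linearity, it remains to treat one coefficient $D_{i_0j_0}$ of $\fd D$, with $D\in E'$.

\smallskip
\noindent\emph{Step 2: oscillating terms.}
Let $\psi^\circ$ be regular, and let $m=Kn$ with $n\ne0$ in a fixed finite set. Write $\cL_m=-\xi^2\eta^2(1-\cT)$, with coefficients evaluated at $\psi^\circ$, and put
$$
\cG_m=-(\xi\eta)^{-2}\sum_{j<5R}\cT^j,\qquad\text{so that}\qquad\cL_m\cG_m=1-\cT^{5R}.
$$
Each factor $\cT$ gains $K^{-1}$. So if $K^{-q}v$ is regular, then $K^{-q}\cG_mv$ is regular, and
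\begin{equation}\label{WKB}
\big\|\cL_{\psi^\circ}(e^{\ii m\cdot x}\cG_mv)-e^{\ii m\cdot x}v\big\|_{k_0^*}\lesssim K^{q+k_0^*-5R}\lesssim\ve^2 .
\end{equation}
In particular, the real function
$$
\cC[\psi^\circ]=\sum_{l,\pm}e^{\pm\ii m_l\cdot x}\cG_{\pm m_l}1
$$
satisfies $\cL_{\psi^\circ}\cC[\psi^\circ]=\chi_0/\ve+O(\ve^2)$ in $\|\cdot\|_{k_0^*}$.

\smallskip
\noindent\emph{Step 3: structure of $\psi$.}
We claim that there is a real regular function $\psi^\circ$ on $\bR\times\bT^2$ such that
\begin{equation}\label{decomp}
\big\|\psi-\psi^\circ-\ve\,\cC[\psi^\circ]\big\|_{k_0}\lesssim\ve^2K^q .
\end{equation}
For $j\in\bZ$, let $\psi_j$ be the solution with forcing $F$ that equals $\psi$ at time $j-3$. By (A3c) it is regular on $[j-2,j+2]$. By (A3b) and \eqref{sizes},
$$
\psi=\psi_j+\ve\theta_j+O(\ve^2K^q)\quad\text{in }\|\cdot\|_{k_0}\text{ on }[j-3,j+2],
$$
where $\cL_{\psi_j}\theta_j=\chi_0/\ve$ and $\theta_j(j-3)=0$.

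Let $h_j$ solve $\cL_{\psi_j}h_j=0$, with $h_j=\theta_j-\cC[\psi_j]$ at time $j-2$. The velocity of this initial datum is bounded in $V$, because $\chi_0/\ve$ is bounded in $L^2$ and $\cG_{\pm m_l}1=O(K^{-4})$. So $h_j$ is regular on $[j-1,j+1]$. By Step 2 and (A3b), $\theta_j=h_j+\cC[\psi_j]+O(\ve^2)$ in $\|\cdot\|_{k_0}$ on that interval.

At time $j-2$ the velocities of $\psi_j$ and $\psi_{j+1}$ differ by $O(\ve)$ in $V$, by (A2). So by (A3c), $(\psi_j-\psi_{j+1})/\ve$ is regular on $[j,j+1]$. Take a smooth partition of unity $\sum_j\varpi(t-j)=1$, with $\varpi$ supported in $(-1,1)$, and put
$$
\psi^\circ=\sum_j\varpi(t-j)\,(\psi_j+\ve h_j).
$$
Then $\psi^\circ$ is regular, and $(\psi^\circ-\psi_j)/\ve$ is regular on $[j-1,j+1]$. Consequently $\cC[\psi_j]-\cC[\psi^\circ]=O(\ve K^q)$ there in $\|\cdot\|_{k_0}$, and \eqref{decomp} follows.

\smallskip
\noindent\emph{Step 4: the resonant term.}
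From now on, errors are measured in $\|\cdot\|_k$. Let $m$ be one of the $m_l$. Write $D^t_{\psi^\circ}(e^{-\ii m\cdot x}\alpha)=e^{-\ii m\cdot x}v$, so that $K^{-q}v$ is regular, and put $\vartheta=e^{-\ii m\cdot x}\cG_{-m}v$. By \eqref{WKB}, \eqref{decomp} and Taylor's formula,
\begin{equation}\label{taylor}
D^t_\psi(e^{-\ii m\cdot x}\alpha)-\cL_\psi\vartheta=\ve\big(\dot D^t(e^{-\ii m\cdot x}\alpha)-\dot\cL\vartheta\big)+O(\ve^2K^q).
\end{equation}
Here the dot is the derivative with respect to $\psi$, at $\psi^\circ$, in the direction $\cC[\psi^\circ]$.

The main term on the right of \eqref{taylor} is a sum of terms $\ve\,e^{\ii(\pm m_{l'}-m)\cdot x}v_{l',\pm}$, with $K^{-q}v_{l',\pm}$ regular. All but one of them have a nonzero frequency. By \eqref{WKB}, each of these equals $\cL_{\psi^\circ}$ applied to a term of the same form, up to $O(\ve^2)$. Replacing $\cL_{\psi^\circ}$ by $\cL_\psi$ costs $O(\ve^2K^q)$.

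The term of frequency zero comes from the variation $\dot\varphi=(2\ii)^{-1}e^{\ii m\cdot x}\cG_m1$. This is a truncation of $c_me^{\ii m\cdot x}\Phi$, where $c_m=\ii/(2|m|^4)$. By \eqref{transpose}, the term agrees with $\ve c_m(\fd D)^t_{\psi^\circ}\alpha$ in all monomials $\xi^i\eta^j$ with $i+j>-2R$. Its remaining monomials contribute $O(\ve K^{-2R})=O(\ve^2)$. We conclude that
\begin{equation}\label{resonant}
D^t_\psi(e^{-\ii m\cdot x}\alpha)=\cL_\psi\Theta_m+\ve c_m\sum_{(i,j)\in\mathcal S}\xi^i\eta^j\,(D_{ij})^t_{\psi^\circ}\alpha+O(\ve^2K^q).
\end{equation}
The function $\Theta_m$ is a finite sum of terms $K^qe^{\ii Kn\cdot x}v$, with $n\ne0$ and $v$ regular.

\smallskip
\noindent\emph{Step 5: conclusion.}
With the weights \eqref{weights}, put
$$
\hat\alpha=\ve^{-1}K^{-i_0-j_0}\sum_l\frac{w_l}{c_{m_l}}\,e^{-\ii m_l\cdot x}\alpha,
$$
and let $\Theta$ be the same linear combination of the $\Theta_{m_l}$. Sum \eqref{resonant} over $l$, and use \eqref{decomp} to replace $\psi^\circ$ by $\psi$ in the surviving term. This gives
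\begin{equation}\label{extract}
D^t_\psi\hat\alpha=\cL_\psi\Theta+(D_{i_0j_0})^t_\psi\alpha+O(\ve K^q),\qquad\ve K^q\lesssim\kappa^{-1}.
\end{equation}
We have $\|\hat\alpha\|_{k_2'}+\|\Theta\|_k\lesssim\ve^{-1}K^q\lesssim\kappa^3$. Integrating by parts $4R$ times in $x$,
$$
\Big|\int\Theta\,\phi\,dx\Big|\lesssim\kappa^3K^{-4R}\|\phi\|_{4R}\le\kappa^{-1}\|\phi\|_{k_2}.
$$

Finally, apply the hypothesis on $E'$ to $D$ and $\hat\alpha$, with the parameter $\kappa^4$. It provides $g$, $\theta'$ and $r'$ with $\cL_\psi\theta'=g-D^t_\psi\hat\alpha+r'$ and
$$
\|g\|_{k_1}+\|\theta'\|_k\lesssim\kappa^{4p'+3},\qquad\|r'\|_k\lesssim\kappa^{-1},\qquad
\Big|\int\theta'\phi\,dx\Big|\lesssim\kappa^{-1}\|\phi\|_{k_2}.
$$
Since $\hat\alpha$ does not depend on $F$, $F_1$ or $\psi$, neither does $g$. By \eqref{extract}, $\theta=\theta'+\Theta$ satisfies \eqref{real1} and \eqref{real2} for the density $D_{i_0j_0}$.
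\end{proof}

\subsection{The change of coordinates}
For any smooth $\psi$ we have $\partial_t\omega=\Omega+\cN(\psi)$, where $\Omega=\Delta\omega-\nabla^\perp\psi\cdot\nabla\omega$ is a spatial polynomial. Hence, by \eqref{L},
\begin{equation}\label{conj}
\cL_\psi\,\partial(\alpha\omega)=(D_*)^t_\psi\alpha+\partial^2\db\big(\alpha\,\cN(\psi)\big),
\end{equation}
where
$$
D_*=-\Omega\,\db\sigma+\omega\big(\partial\db^2\sigma-\partial\db(b\sigma)+\partial^2(a\rho)\big).
$$
By Lemma \ref{algebra}, $D_*\in\cI$. By Lemma \ref{induction}, $D_*$ lies in a space that is realizable with some integer exponent $p$. Since $D_*$ is one fixed density, $p$ is an absolute constant. We set
$$
\gamma=2p+1,\qquad\tau=\kappa^{-\gamma}.
$$

Let $f$, $J$ and $k$ be as in Theorem \ref{realize}, and let $F=\curl f$. We may assume that $k\ge6^*$, in the notation of (A3). Take $k_1$, $k_2$, $\chi$ and $g$ from Definition \ref{def} for the density $D_*$, and let $k'=k_2+3$. For $\|\alpha\|_{k'}\le1$, let $h$ be the mean zero part of $\re\big(g+\partial^2\db(\alpha F)\big)$. Then $\|h\|_{k_1}\lesssim\kappa^p$. Define the forces by
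$$
\curl f_\kappa=F+\chi,\qquad\curl f_{\kappa,\alpha}=F+\chi+\tau h .
$$
Part (i) of the theorem follows. Also $F_1=\tau h$ satisfies $\|F_1\|_{k_1}\le\kappa^{-p}$ for large $\kappa$.

Let $u=\nabla^\perp\psi$ be a trajectory in $\cA_{f_{\kappa,\alpha}}$, and let $\theta$ and $r$ be as in \eqref{real1}. Put
$$
\Gamma=\re\big(\theta+\partial(\alpha\omega)\big),\qquad\tilde u=\nabla^\perp(\psi-\tau\Gamma).
$$
By (A3a), $\|\psi\|_6\lesssim1$, so $\|\Gamma\|_3\lesssim\kappa^p$. This gives \eqref{r1}.

Next add \eqref{real1} and \eqref{conj}, take real parts, and note that $\cL_\psi\Gamma$ has mean zero in $x$. We find that $\cL_\psi\Gamma-h$ is the mean zero part of
$$
\re\big(r+\partial^2\db(\alpha(\chi+\tau h))\big),
$$
which is uniformly $O(1/\kappa)$. Therefore
$$
\cN(\psi-\tau\Gamma)=F+\chi+\tau h-\tau\cL_\psi\Gamma+\tau^2\,\nabla^\perp\Gamma\cdot\nabla\Delta\Gamma=F+\chi+O(\tau/\kappa),
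$$
because $\tau^2\kappa^{2p}=\tau/\kappa$. This gives \eqref{r2}.

Finally, $u-\tilde u-\tau\Xi_\alpha u=\tau\nabla^\perp\re\theta$. Its inner product with $\phi_j$ is $-\tau\re\int\theta\curl\phi_j\,dx$, which is $O(\tau/\kappa)$ by \eqref{real2}. This gives \eqref{r3}, and completes the proof of Theorem \ref{realize}. \qed

\begin{thebibliography}{99}

\bibitem{AS} A. A. Agrachev and A. V. Sarychev, \emph{Navier-Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. \textbf{7} (2005), 108--152.

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{Cad} M. Cadiot, \emph{The Navier-Stokes equations are chaotic}, arXiv:2612.09214.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

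\bibitem{CF} P. Constantin and C. Foias, \emph{Navier-Stokes Equations}, University of Chicago Press, 1988.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, \emph{On the dimension of the attractors in two-dimensional turbulence}, Physica D \textbf{30} (1988), 284--296.

\bibitem{DG} C. R. Doering and J. D. Gibbon, \emph{Note on the Constantin-Foias-Temam attractor dimension estimate for two-dimensional turbulence}, Physica D \textbf{48} (1991), 471--480.

\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam, \emph{Exponential Attractors for Dissipative Evolution Equations}, Wiley/Masson, 1994.

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys \textbf{68} (2013), 199--226.

\bibitem{FJKT1} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, \emph{A determining form for the two-dimensional Navier-Stokes equations: the Fourier modes case}, J. Math. Phys. \textbf{53} (2012), 115623; arXiv:1208.5134.

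\bibitem{FJKT2} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, \emph{A unified approach to determining forms for the 2D Navier-Stokes equations -- the general interpolants case}, Russian Math. Surveys \textbf{69} (2014), 359--381; arXiv:1309.0247.

\bibitem{FJLT} C. Foias, M. S. Jolly, D. Lithio and E. S. Titi, \emph{One-dimensional parametric determining form for the two-dimensional Navier-Stokes equations}, arXiv:1604.01727.

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier-Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova \textbf{39} (1967), 1--34.

\bibitem{FST} C. Foias, G. R. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations \textbf{73} (1988), 309--353.

\bibitem{FT} C. Foias and R. Temam, \emph{Determination of the solutions of the Navier-Stokes equations by a set of nodal values}, Math. Comp. \textbf{43} (1984), 117--133.

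\bibitem{FSS} U. Frisch, Z. S. She and P. L. Sulem, \emph{Large-scale flow driven by the anisotropic kinetic alpha effect}, Physica D \textbf{28} (1987), 382--392.

\bibitem{FR} P. K. Friz and J. C. Robinson, \emph{Parametrising the attractor of the two-dimensional Navier-Stokes equations with a finite number of nodal values}, Physica D \textbf{148} (2001), 201--220.

\bibitem{HK} B. R. Hunt and V. Yu. Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999), 1263--1275.

\bibitem{JT} D. A. Jones and E. S. Titi, \emph{Upper bounds on the number of determining modes, nodes, and volume elements for the Navier-Stokes equations}, Indiana Univ. Math. J. \textbf{42} (1993), 875--887.

\bibitem{KKZ} V. Kalantarov, A. Kostianko and S. Zelik, \emph{Determining functionals and finite-dimensional reduction for dissipative PDEs revisited}, arXiv:2111.04125.

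\bibitem{Ku1} I. Kukavica, \emph{Fourier parametrization of attractors for dissipative equations in one space dimension}, J. Dynam. Differential Equations \textbf{15} (2003), 473--484.

\bibitem{Ku2} I. Kukavica, \emph{Log-log convexity and backward uniqueness}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2415--2421.

\bibitem{Liu} V. X. Liu, \emph{A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier-Stokes equations}, Comm. Math. Phys. \textbf{158} (1993), 327--339.

\bibitem{Mane} R. Ma\~n\'e, \emph{On the dimension of the compact invariant sets of certain non-linear maps}, Lecture Notes in Math. \textbf{898}, Springer, 1981, 230--242.

\bibitem{NV} R. Navarrete and D. Viswanath, \emph{Delay embedding of periodic orbits using a fixed observation function}, arXiv:1710.00128.

\bibitem{Rom} A. V. Romanov, \emph{Finite-dimensional limiting dynamics for dissipative parabolic equations}, Sb. Math. \textbf{191} (2000), 415--429.

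\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, \emph{Embedology}, J. Stat. Phys. \textbf{65} (1991), 579--616.

\bibitem{T} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
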